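\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\RIP}{\mathrm{RIP}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Xlo}{X^{\mathrm{lo}}}
\newcommand{\Xmid}{X^{\mathrm{mid}}}
\newcommand{\Xhi}{X^{\mathrm{hi}}}

\title{Phase transitions for sparse recovery with\\ column-normalized heavy-tailed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

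\begin{abstract}
We determine the number of measurements that basis pursuit needs in order to recover every $s$-sparse vector in $\R^N$, when the measurement matrix is obtained by normalizing the columns of an $m\times N$ matrix with i.i.d.\ symmetric entries of tail index $\alpha>2$. For $3\le s\ll m$, the transition occurs at $N=m^{\alpha}s^{-\alpha/2}(s/m)^{\kappa}$, up to subpolynomial factors. Here $\kappa$ equals $1/2$, $(\alpha-1)/4$ or $3/4$ according as $\alpha\le3$, $3\le\alpha\le4$ or $\alpha\ge4$. For $s=2$ it occurs at $N=m^{\alpha-1/2}$. This gives the sharp form, for each fixed tail index, of Mendelson's negative answer to a question of Lecu\'e. It also shows that normalization can destroy a recovery property that the original matrix has. We further locate the transitions for the restricted isometry property and for the restricted eigenvalue condition.
\end{abstract}

\tableofcontents

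\section{Introduction}

Let $\xi$ be a real random variable, and let $X=(x_{ik})\in\R^{m\times N}$ have i.i.d.\ entries with the law of $\xi$. Write $X_1,\dots,X_N$ for its columns. We study the \emph{column-normalized matrix}
\[
 A=XD^{-1},\qquad D=\operatorname{diag}(\|X_1\|,\dots,\|X_N\|),
\]
where a zero column is left equal to zero. Normalizing the columns is routine in compressed sensing and in sparse regression. We assume that
\begin{equation}\label{eq:law}
 \xi\text{ is symmetric},\qquad \E\xi^2=1,\qquad \P\{|\xi|>t\}\asymp t^{-\alpha}\quad(t\to\infty)
\end{equation}
for a fixed $\alpha>2$. Rescaled Student and symmetrized Pareto laws are examples. The dimension $N$ and the sparsity $s$ depend on $m\to\infty$. We write $a\ll b$ if $b/a$ grows faster than every fixed power of $\log m$, and we assume that
\begin{equation}\label{eq:dim}
 N\ge m,\qquad 2\le s\ll m .
\end{equation}

The matrix $A$ has the \emph{exact recovery property} $\ER(s)$ if every $s$-sparse $v\in\R^N$ is the unique solution of the basis pursuit problem
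\[
 \text{minimize }\|w\|_1\quad\text{subject to}\quad Aw=Av .
\]
For sub-Gaussian entries, $m\ge Cs\log(eN/s)$ measurements suffice; see \cite{CT,FR}. Lecu\'e and Mendelson \cite{LM} proved that the unnormalized matrix $X$ achieves this rate once about $\log N$ moments of $\xi$ grow at the Gaussian rate. They also showed that this number of moments is almost necessary. See \cite{DLR} for extensions.

With fewer moments, the column norms of $X$ can be very uneven, and one may hope that normalization removes the difficulty. Restricted eigenvalues of normalized designs under weak moment assumptions were studied by Oliveira \cite{Oli} and by van de Geer and Muro \cite{vdGM}. Lecu\'e asked whether normalization restores exact recovery at the Gaussian rate, and Mendelson \cite{Men} showed that it need not. For $2\le p\le c\log N$, he constructed a law, depending on the dimensions and with Gaussian moment growth up to order $p$, for which $A$ fails $\ER(2)$ when $m\le c\sqrt p\,N^{1/p}$. To our knowledge, the number of measurements that $A$ actually needs has remained undetermined, even for $s=2$.

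A similar gap exists for the restricted isometry property. Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT} considered independent columns with concentrated norms and marginal tails of index $\alpha>4$. They proved the property for $s$ up to about $m(m/N)^{4/(\alpha-4)+\varepsilon}$, and showed by an example with i.i.d.\ entries that the exponent cannot be smaller than $2/(\alpha-2)$. In the proportional regime $N\asymp m$, Li, Lin, Liu, Xie and Zhao \cite{LLLXZ} determined the extreme eigenvalues of the full correlation matrix $A^\top A$. They showed that its outliers come from \emph{collisions}, which in our orientation are large entries sharing a row of $X$.

In this paper we locate the transitions for exact recovery, restricted isometries and restricted eigenvalues of $A$. Section \ref{sec:mainER} treats exact recovery, where the critical exponent changes form at $\alpha=3$ and at $\alpha=4$. Section \ref{sec:mainRIP} treats the other two properties. Each threshold is determined up to a factor $(\log m)^{C_m}$, where $C_m\to\infty$ arbitrarily slowly. We do not determine the exact logarithmic corrections.

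\subsection{Exact recovery}\label{sec:mainER}

Define
\begin{equation}\label{eq:kappa}
 \kappa=\kappa(\alpha):=\max\Big\{\frac12,\ \min\Big\{\frac{\alpha-1}4,\frac34\Big\}\Big\},
 \qquad
 N_{\ER}:=\begin{cases} m^{\alpha-1/2},& s=2,\\[2pt] m^{\alpha}s^{-\alpha/2}(s/m)^{\kappa},& s\ge3.\end{cases}
\end{equation}

\begin{theorem}[Subcritical regime]\label{thm:sub}
Assume \eqref{eq:law} and \eqref{eq:dim}. If $N\ll N_{\ER}$, then $\P\{A\text{ has }\ER(s)\}\to1$.
\end{theorem}

The proof uses only the upper tail bound in \eqref{eq:law}. The theorem therefore applies to every symmetric law of unit variance with $\E|\xi|^\alpha<\infty$. The next result shows that its range is optimal.

\begin{theorem}[Supercritical regime]\label{thm:super}
Assume \eqref{eq:law} and \eqref{eq:dim}. If $N\gg N_{\ER}$, then $\P\{A\text{ has }\ER(s)\}\to0$.
\end{theorem}

Solving $N=N_{\ER}$ for $m$ gives the following critical numbers of measurements when $s\ge3$.
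\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}
\hline
Tail index & $\kappa(\alpha)$ & Critical value of $m$\\
\hline
$2<\alpha\le3$ & $1/2$ & $(N^2s^{\alpha-1})^{1/(2\alpha-1)}$\\
$3\le\alpha\le4$ & $(\alpha-1)/4$ & $(N^4s^{\alpha+1})^{1/(3\alpha+1)}$\\
$\alpha\ge4$ & $3/4$ & $(N^4s^{2\alpha-3})^{1/(4\alpha-3)}$\\
\hline
\end{tabular}
\end{center}
Already for $s=2$, the critical value $N^{1/(\alpha-1/2)}$ exceeds by a power of $N$ the scale $N^{1/\alpha}$ of \cite{Men}. When $\alpha>3$, there is a further polynomial jump between $s=2$ and $s=3$.

\begin{remark}\label{rem:raw}
The unnormalized matrix $X$ has $\ER(s)$ with probability tending to one whenever $N\ll m^\alpha s^{-\alpha/2}$. We include the short argument in Section \ref{sec:lower} for comparison. Thus, in the range $N_{\ER}\ll N\ll m^\alpha s^{-\alpha/2}$, basis pursuit recovers all $s$-sparse vectors from $X$ but not from $A$. For example, take Student entries with four degrees of freedom and $N=m^\beta$. Then $X$ has $\ER(3)$ for all $\beta<4$, whereas $A$ loses $\ER(2)$ at $\beta=7/2$ and $\ER(3)$ at $\beta=13/4$.
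\end{remark}

\subsection{Restricted isometries and restricted eigenvalues}\label{sec:mainRIP}

Let $A_S$ be the submatrix of columns indexed by $S$, and put
\[
 \delta_s(A):=\max_{|S|\le s}\|A_S^\top A_S-\mathrm{Id}\|,\qquad
 \rho_s(A):=\min\{\|Av\|:\ \|v\|=1,\ \|v\|_1\le\sqrt s\}.
\]
The first quantity is the restricted isometry constant. A lower bound on the second, with $s$ multiplied by a constant, gives the restricted eigenvalue condition used in the analysis of the Lasso \cite{BRT}. The corresponding thresholds are
\[
 N_{\RIP}:=\min\big\{m^{(\alpha-1)/2},\ s(m/s)^{\alpha/2}\big\},\qquad
 N_{\RE}:=\max\big\{m^{\alpha/2-1},\ N_{\RIP}\big\}.
\]

\begin{theorem}[Restricted isometries]\label{thm:rip}
Assume \eqref{eq:law} and \eqref{eq:dim}. If $N\ll N_{\RIP}$, then $\delta_s(A)\to0$ in probability. If $N\gg N_{\RIP}$, then $\delta_s(A)\ge1-o_\P(1)$.
\end{theorem}

The condition $N\ll s(m/s)^{\alpha/2}$ is the same as $s\ll m(m/N)^{2/(\alpha-2)}$. When $N\ll m^{\alpha/2-1}$, the column norms are uniformly close to $\sqrt m$, and the first assertion also applies to $X/\sqrt m$. Hence the necessary exponent of \cite{GLPT} is sufficient for symmetric i.i.d.\ entries. The other threshold, $m^{(\alpha-1)/2}$, comes from collisions. For $N\asymp m$ it corresponds to the critical index $\alpha=3$ for collisions of two entries in \cite{LLLXZ}.

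\begin{theorem}[Restricted eigenvalues]\label{thm:re}
Assume \eqref{eq:law} and \eqref{eq:dim}. There is $c>0$ such that $\P\{\rho_s(A)\ge c\}\to1$ if $N\ll N_{\RE}$. If $N\gg N_{\RE}$, then $\rho_s(A)\to0$ in probability.
\end{theorem}

\subsection{Proof strategy and organization}

Near $N_{\ER}$, Theorems \ref{thm:rip} and \ref{thm:re} rule out the usual sufficient conditions for recovery, so we work directly with the null space property. In Section \ref{sec:reduction} we attach to each support a sign vector, carried by the rows in which its columns take their largest entries. This vector is an approximate dual certificate. A lower bound for $X$ on the remaining rows absorbs its errors, provided that they are small in $\ell^2$. Inexact certificates are a familiar tool \cite{Gro,CP}, and the lower bound is an instance of the small-ball method \cite{KM,LM}. The outcome is Proposition \ref{prop:red}, which reduces the null space property to the sizes of the large entries in the support.

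Section \ref{sec:ER} deduces Theorem \ref{thm:sub} and constructs the matching obstructions. Colliding columns with opposite signs force every exact certificate to have a large norm. Ordinary columns bound this norm from above, which gives $\kappa=1/2$. A better upper bound is available when $\alpha>3$. A column with a very large entry forces one coordinate of the certificate to be almost one, and the columns with moderately large entries in the same row then leave little room for the other coordinates. This needs a third column in the support, which explains the jump between $s=2$ and $s=3$.

Section \ref{sec:RIP} proves Theorems \ref{thm:rip} and \ref{thm:re}.

\subsection{Notation and conventions}

The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm. We set
\[
 L:=\log m,\qquad R:=m/s,\qquad Q:=N^{1/\alpha}\sqrt s/m .
\]
Thus $R\gg1$, and $N/N_{\ER}=(QR^{\kappa/\alpha})^\alpha$ for $s\ge3$. Constants $c,C>0$ depend only on the law of $\xi$. We write $a\prec b$ if $a\le L^Cb$ for all large $m$, uniformly in any other indices present. An event holds \emph{with high probability} if its probability tends to one. Given finitely many relations $a\ll b$, a \emph{slack parameter} is a sequence $H\gg1$ such that $H=m^{o(1)}$ and $H^ja\ll b$ for every fixed $j$. One can take $H=L^{C_m}$ with $C_m\to\infty$ slowly enough.

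We use two standard inequalities repeatedly. If $\Sigma$ is a sum of independent variables with values in $[0,B]$, then Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
 \P\{\Sigma>2\,\E\Sigma+Bt\}\le e^{-t}.
\end{equation}
Next, let $V_l$ be independent random vectors, let $T$ be a bounded set, and let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. With independent random signs $\varepsilon_l$, symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\begin{equation}\label{eq:contraction}
 \E\sup_{u\in T}\Big|\sum_l\big(\varphi(\ip u{V_l})-\E\varphi(\ip u{V_l})\big)\Big|
 \le4\,\E\sup_{u\in T}\Big|\sum_l\varepsilon_l\ip u{V_l}\Big| .
\end{equation}

\section{Reduction to the large entries of the support}\label{sec:reduction}

In this section we assume \eqref{eq:law}, \eqref{eq:dim} and $N\le m^\alpha$. The lower tail bound is not used.

\subsection{Large-entry estimates}

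Let $a_k\ge a_k'$ be the two largest absolute values in the column $X_k$, and let $i(k)$ be the first row in which $a_k$ is attained. Put
\[
 d_k:=(\|X_k\|^2-a_k^2)^{1/2},\qquad B:=m+(Nm^2/s)^{1/\alpha},\qquad \Delta:=\sqrt{sB}.
\]

\begin{lemma}\label{lem:large}
The following statements hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item In every column, at most $C$ entries exceed $\sqrt m$ in absolute value, and the squares of the other entries sum to at most $CmL$. Moreover, $d_k\ge\sqrt m/2$ for all $k$.
\item We have
\[
 \sum_{i,k}|x_{ik}|^\alpha\prec Nm,\qquad \sum_i\sum_{k\ne l}|x_{ik}x_{il}|^\alpha\prec N^2m .
\]
\item For every set $K$ of at most $2sL^2$ columns, $\sum_{k\in K}d_k^2\prec\Delta^2$.
\item For every set $I$ of at most $s$ rows and every $T\ge1$,
\[
 \sum_{k:\ i(k)\in I,\ a_k>T}d_k^2\prec sNmT^{-\alpha}+\Delta^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
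A given column has at least $j$ entries above $\sqrt m$ with probability at most $(Cm^{1-\alpha/2})^j$. This is at most $m^{-\alpha-1}$ for a large fixed $j$. The bound on the other squares follows from \eqref{eq:chernoff}. Choose a constant $T_0$ with $\E\min(\xi^2,T_0)\ge1/2$. Since $d_k^2\ge\sum_i\min(x_{ik}^2,T_0)-T_0$, Hoeffding's inequality gives $d_k^2\ge m/4$ outside an event of probability $e^{-cm}$. A union bound proves (i).

With high probability no entry exceeds $m^2$ in absolute value, and $\E|\xi|^\alpha\one\{|\xi|\le m^2\}\le CL$. Markov's inequality therefore proves (ii). In the same way,
\[
 \sum_k(a_k')^{2\alpha}\le\sum_k\sum_{i\ne j}|x_{ik}x_{jk}|^\alpha\prec Nm^2\le sB^\alpha .
\]
By (i), $d_k^2\prec m+(a_k')^2$. Setting $f_k:=(a_k')^2\one\{(a_k')^2>B\}$, we obtain
\begin{equation}\label{eq:dk}
 d_k^2\prec\min(d_k^2,B)+f_k,\qquad \sum_kf_k\le B^{1-\alpha}\sum_k(a_k')^{2\alpha}\prec sB .
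\end{equation}
This proves (iii).

For (iv), fix a row $i$ and a dyadic $T\in[1,m^2]$. The variables
\[
 \one\{|x_{ik}|>T\}\min\Big(\sum_{j\ne i}x_{jk}^2,\ B\Big),\qquad 1\le k\le N,
\]
are independent and have mean at most $CmT^{-\alpha}$. By \eqref{eq:chernoff}, with high probability their sum is $\prec NmT^{-\alpha}+B$ for all such $i$ and $T$. Summing over $i\in I$ and using \eqref{eq:dk} proves (iv).
\end{proof}

\subsection{A lower bound outside a small set of rows}\label{sec:lower}

The weights in the next estimate do not involve the entries in the deleted rows. This is what allows us to combine it with a certificate carried by those rows.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that, with high probability, for all $u\in\R^N$ and all sets $I$ of at most $cm$ rows,
\begin{equation}\label{eq:lower}
 cm\|u\|\le\sum_{i\notin I}|(Xu)_i|+L^3\sum_k\Big(\sqrt m+\max_{i\notin I}|x_{ik}|\Big)|u_k| .
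\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ have entries $z_{ik}=x_{ik}\one\{|x_{ik}|\le\sqrt m\}$, and let $\varphi(t)=\min(|t|,1)$. Fix $q\in(2,\alpha)$. For $\|u\|=1$, the variable $(Zu)_i$ has variance at least $1/2$, and its $q$-th absolute moment is bounded by Rosenthal's inequality. The Paley--Zygmund inequality gives $\E\varphi((Zu)_i)\ge2c$ for some $c>0$.

Bernstein's inequality gives $\E\max_k|\sum_i\varepsilon_iz_{ik}|\le C\sqrt m\,L$. By \eqref{eq:contraction} and Markov's inequality, for each $r\ge1$,
\[
 \sup_{\|u\|_1\le r}\Big|\sum_i\big(\varphi((Zu)_i)-\E\varphi((Zu)_i)\big)\Big|\le\tfrac12r\sqrt m\,L^3
\]
with probability $1-O(L^{-2})$. We take a union bound over the $O(L)$ dyadic values $r\le2\sqrt N$. Since $\varphi\le1$, it follows that
\[
 \sum_{i\notin I}|(Zu)_i|\ge\sum_i\varphi((Zu)_i)-|I|\ge cm-\sqrt m\,L^3\|u\|_1
\]
for all unit vectors $u$. Finally, Lemma \ref{lem:large}(i) gives
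\[
 \sum_{i\notin I}|((X-Z)u)_i|\le C\sum_k\max_{i\notin I}|x_{ik}|\,|u_k| .
\]
This proves \eqref{eq:lower} for unit vectors, and the general case follows by homogeneity.
\end{proof}

\begin{proof}[Proof of the claim in Remark \ref{rem:raw}]
Let $H$ be a slack parameter, and let $I$ consist of the rows with an entry above $M=m/(H\sqrt s)$ in absolute value. Then $\E|I|\le CmNM^{-\alpha}=o(m)$. Hence, with high probability, $m\|u\|\prec(\sqrt m+M)\|u\|_1$ on the kernel of $X$. This gives $\|u_S\|_1\le\sqrt s\|u\|=o(\|u\|_1)$ for $|S|\le s$, which implies the null space property recalled in Section \ref{sec:red}.
\end{proof}

\subsection{Exceptional columns}

Let $y\in\{0,\pm1\}^m$ have support $I$, with $1\le|I|\le s$. For each column $k$, let $i_k$ be the first row in $I$ at which $|x_{ik}|$ is maximal over $I$. Define
\begin{equation}\label{eq:hbr}
 h_k:=|x_{i_kk}|,\qquad b_k:=(\|X_k\|^2-h_k^2)^{1/2},\qquad r_k:=\Big|\sum_{i\in I\setminus\{i_k\}}y_ix_{ik}\Big| .
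\end{equation}
Then $b_k\ge d_k$ and $|\ip y{X_k}|\le h_k+r_k$. We call the column $k$ \emph{exceptional} for $y$ if $r_k>b_k^2/(4\|X_k\|)$.

\begin{lemma}\label{lem:exc}
Suppose that $N\ll m^\alpha s^{-\alpha/2}$. With high probability, the following hold for every such $y$.
\begin{enumerate}[label=(\roman*)]
\item At most $sL^2$ columns are exceptional for $y$.
\item For every set $K$ of at most $2sL^2$ columns, $\sum_{k\in K}r_k^2\prec\Delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the event of Lemma \ref{lem:large}, we have $b_k\ge\sqrt m/2$. Since $\|X_k\|\le b_k+h_k$, every exceptional column satisfies
\begin{equation}\label{eq:exc}
 r_k(\sqrt m+h_k)>m/16 .
\end{equation}
Fix $y$ and $k$, and let $h_k'$ be the second largest of the $|x_{ik}|$, $i\in I$, with $h_k'=0$ if $|I|=1$. By \eqref{eq:chernoff}, outside an event of probability $O(m^{-\alpha-1})$, at most $CL$ of these entries exceed $\sqrt s$, and the squares of the others sum to at most $CsL$. Given the absolute values, the signs of the entries are independent and uniform. Hoeffding's inequality therefore gives $r_k\prec\sqrt s+h_k'$ with probability $1-O(m^{-\alpha-1})$.

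On this event, \eqref{eq:exc} implies
\[
 m\prec\sqrt{sm}+\sqrt s\,h_k+\sqrt m\,h_k'+h_kh_k' .
\]
Since $s\ll m$ and $h_k'\le h_k$, either $m/\sqrt s\prec h_k$ or $m\prec h_kh_k'$. For an independent copy $\xi'$ of $\xi$ and $t\ge2$, we have $\P\{|\xi\xi'|>t\}\le Ct^{-\alpha}\log t$. Thus \eqref{eq:exc} has probability
\[
 \prec s(\sqrt s/m)^\alpha+s^2m^{-\alpha}\le2s^{1+\alpha/2}m^{-\alpha}\ll s/N .
\]
The events \eqref{eq:exc} are independent over $k$. By \eqref{eq:chernoff}, more than $sL^2$ of them occur with probability at most $e^{-sL^2/2}$. There are at most $(3m)^s$ vectors $y$, so (i) follows.

For (ii), let $\tilde r_k$ be the sum in \eqref{eq:hbr} restricted to entries of absolute value at most $\sqrt m$. Every term of the full sum is at most $a_k'\le d_k$ in absolute value. Hence Lemma \ref{lem:large}(i) gives $r_k\le|\tilde r_k|+Cd_k$. We condition on all the absolute values, which determine the event of Lemma \ref{lem:large}. On that event, the $\tilde r_k$ are independent Rademacher sums of variance at most $CmL$, so $\E\exp(\tilde r_k^2/(C'mL))\le2$ for a suitable constant $C'$. For fixed $y$ and $K$, this gives
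\[
 \P\Big\{\sum_{k\in K}\tilde r_k^2>C'msL^5\Big\}\le2^{|K|}e^{-sL^4}.
\]
There are at most $\exp(CsL^3)$ pairs $(y,K)$. A union bound and Lemma \ref{lem:large}(iii) complete the proof.
\end{proof}

\subsection{The reduction}\label{sec:red}

Suppose that $X$ has no zero column. By the null space characterization \cite[Theorem 4.5]{FR}, $A$ has $\ER(s)$ if and only if no set $S$ with $|S|\le s$ is \emph{bad}. Here $S$ is called bad if there is $u\ne0$ such that
\begin{equation}\label{eq:bad}
 Xu=0,\qquad \sum_{k\in S}\|X_k\||u_k|\ge\sum_{k\notin S}\|X_k\||u_k| .
\end{equation}
Group the columns $j\in S$ according to the row $i(j)$. In each group, choose a column with maximal $a_j$ and call it the \emph{leader}. The other columns of $S$ are \emph{followers}. Put
\[
 U(S):=\Big(\sum_{j\text{ leader}}a_j^2\Big)^{1/2},\qquad V(S):=\Big(\sum_{j\text{ follower}}a_j^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop:red}
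Suppose that $N\ll m^\alpha s^{-\alpha/2}$. With high probability, every bad set $S$ with $|S|\le s$ satisfies both of the following bounds for every $\eta\in(0,1/8]$:
\begin{align}
 \eta m&\prec\Delta+V(S)+\eta^2U(S),\label{eq:redA}\\
 \eta m&\prec\Delta+V(S)+\eta m\big(R^{-1}Nm^{-\alpha/2}\eta^\alpha\big)^{1/2}.\label{eq:redB}
\end{align}
\end{proposition}

\begin{proof}
We work on the events of Lemmas \ref{lem:large}--\ref{lem:exc}. Let $u$ satisfy \eqref{eq:bad}, so that $S\neq\varnothing$, and put $I=\{i(j):j\in S\}$. Choose $y\in\{0,\pm1\}^m$ with support $I$ such that $y_{i(j)}x_{i(j)j}u_j\ge0$ for every leader $j$. In the notation \eqref{eq:hbr}, a leader has $i_j=i(j)$, $h_j=a_j$ and $b_j=d_j$.

For every $k$ we have $\sqrt m+\max_{i\notin I}|x_{ik}|\le3b_k$. Lemma \ref{lem:lower} therefore gives $cm\|u\|\le3L^3\sum_kb_k|u_k|$. Let $\tau\in\{0,2\eta^2\}$. Using \eqref{eq:bad}, we obtain
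\[
 \frac{c\eta m}{3L^3}\|u\|
 \le\eta\sum_kb_k|u_k|+\sum_{k\in S}\|X_k\||u_k|-\sum_{k\notin S}\|X_k\||u_k|-(1-\tau)\ip y{Xu}
 \le\sum_kw_k|u_k|,
\]
where
\[
 w_k:=\begin{cases}
 \tau a_k+2d_k+r_k,& k\text{ a leader},\\
 3a_k+3d_k+r_k,& k\text{ a follower},\\
 \eta b_k+(1-\tau)h_k+r_k-\|X_k\|,& k\notin S.
 \end{cases}
\]
Here we used $\|X_k\|\le a_k+d_k$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:wplus}
 \eta m\prec\Big(\sum_k(w_k)_+^2\Big)^{1/2}.
\end{equation}
By Lemmas \ref{lem:large}(iii) and \ref{lem:exc}(ii), the columns of $S$ contribute $\prec\Delta+V(S)+\tau U(S)$ to the right-hand side.

For $k\notin S$, put $g_k:=\|X_k\|-h_k\ge b_k^2/(2\|X_k\|)$ and write
\[
 w_k=\big(r_k-g_k/2\big)+\big(\eta b_k-\tau h_k-g_k/2\big).
\]
The first bracket is positive only for exceptional columns, and it is at most $r_k$. By Lemma \ref{lem:exc}, it contributes $\prec\Delta$ to \eqref{eq:wplus}.

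Consider the second bracket. If $h_k\le b_k/(8\eta)$, then $\|X_k\|\le b_k/(4\eta)$. Hence $g_k/2\ge\eta b_k$, and the bracket is nonpositive. Suppose instead that $h_k>b_k/(8\eta)$. Then $h_k>b_k$, so that
\begin{equation}\label{eq:dominant}
 i(k)\in I,\qquad b_k=d_k,\qquad a_k=h_k>\frac{\sqrt m}{16\eta},\qquad \frac{g_k}2\ge\frac{b_k^2}{8h_k}.
\end{equation}
For $\tau=2\eta^2$, we have $\tau h_k+b_k^2/(8h_k)\ge\eta b_k$, and the bracket is again nonpositive. This proves \eqref{eq:redA}. For $\tau=0$, the bracket is at most $\eta d_k$. By Lemma \ref{lem:large}(iv), the columns satisfying \eqref{eq:dominant} then contribute
\[
 \prec\eta\big(sNm(\eta/\sqrt m)^\alpha+\Delta^2\big)^{1/2}.
\]
This proves \eqref{eq:redB}.
\end{proof}

\section{The transition for exact recovery}\label{sec:ER}

Section \ref{sec:sub} applies Proposition \ref{prop:red} with a suitable choice of $\eta$. Sections \ref{sec:spikes} and \ref{sec:super} construct a support on which recovery fails above the threshold.

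\subsection{The subcritical regime}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Work on the events of Section \ref{sec:reduction}, and suppose that $S$ is bad with $|S|\le s$. The largest entry of a follower shares its row with an entry of its leader that is at least as large. Hence Lemma \ref{lem:large}(ii) and H\"older's inequality give
\begin{equation}\label{eq:UV}
 U\prec\sqrt s\,(Nm/s)^{1/\alpha}=mQR^{1/\alpha},\qquad
 V\prec\sqrt s\,(N^2m/s)^{1/(2\alpha)}=mQR^{1/(2\alpha)},
\end{equation}
where $U=U(S)$ and $V=V(S)$. Since $N\ge m$, we also have $\Delta\le mR^{-1/2}+mQR^{1/(2\alpha)}$.

Suppose first that $s\ge3$ or $\alpha\le3$. The hypothesis then reads $Q\ll R^{-\kappa/\alpha}$. Take
\[
 \eta=\tfrac18R^{-(\kappa-1/2)/\alpha}.
\]
Since $R\gg1$ and $0\le(\kappa-1/2)/\alpha<1/2$, we have $\Delta+V\ll\eta m$. If $\alpha\ge4$, then $\kappa=3/4$ and
\[
 \eta U/m\ll R^{(3/2-2\kappa)/\alpha}=1,
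\]
which contradicts \eqref{eq:redA}. If $\alpha\le4$, then $\kappa\ge(\alpha-1)/4$. As $Nm^{-\alpha/2}=Q^\alpha R^{\alpha/2}$, we get
\[
 R^{-1}Nm^{-\alpha/2}\eta^\alpha\ll R^{(\alpha-1)/2-2\kappa}\le1,
\]
which contradicts \eqref{eq:redB}.

It remains to treat $s=2$ and $\alpha>3$. Here $N\ll m^{\alpha-1/2}$, so $\Delta\prec m^{1/2+3/(4\alpha)}$ and $U\prec m^{1+1/(2\alpha)}$. If $S$ has no follower, take $\eta=m^{1/\alpha-1/2}/8$. Then $V=0$, $\Delta\ll\eta m$ and $R^{-1}Nm^{-\alpha/2}\eta^\alpha\le Nm^{-\alpha}\ll1$, which contradicts \eqref{eq:redB}.

If $S$ has a follower, then $U\ge V$ are the absolute values of two entries in one row. Lemma \ref{lem:large}(ii) gives $UV\prec(N^2m)^{1/\alpha}\ll m^2$. Also $U\Delta\prec m^{3/2+5/(4\alpha)}\ll m^2$. Consequently,
\begin{equation}\label{eq:two}
 \Delta+V\ll m,\qquad U(\Delta+V)\ll m^2 .
\end{equation}
Take $\eta=\min\{1/8,\sqrt{(\Delta+V)/U}\}$. Then \eqref{eq:redA} gives $\eta m\prec\Delta+V$, and either value of $\eta$ contradicts \eqref{eq:two}.
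\end{proof}

\subsection{Spiked columns}\label{sec:spikes}

By \eqref{eq:law}, there is a constant $C_0$ such that $\P\{t<\xi\le C_0t\}\asymp t^{-\alpha}$ for large $t$. For $M\ge\sqrt m$, call a column an \emph{$M$-spike} if exactly one of its entries exceeds $\sqrt m$ in absolute value, and this entry lies in $(M,C_0M]$. We write such a column as
\[
 X_k=a_ke_{i(k)}+G_k,
\]
where $e_i$ is the $i$-th coordinate vector and $G_k$ vanishes in row $i(k)$.

We will condition on the positions and values of all entries exceeding $\sqrt m$ in absolute value, and select spikes using only this information. The selected vectors $G_k$ are then independent. Outside row $i(k)$, their coordinates are i.i.d.\ with the law of $\xi$ given $|\xi|\le\sqrt m$. Khintchine's and Jensen's inequalities give, for the conditional expectation and every $y\in\R^m$,
\begin{equation}\label{eq:G}
 \E G_k=0,\qquad \E\|G_k\|^2\le m,\qquad c\big(\|y\|-|y_{i(k)}|\big)\le\E\ip y{G_k}_+\le\|y\| .
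\end{equation}
For $n$ selected spikes, \eqref{eq:contraction} gives
\begin{equation}\label{eq:Gsum}
 \sup_{\|y\|\le1}\Big|\frac1n\sum_k\big(\ip y{G_k}_+-\E\ip y{G_k}_+\big)\Big|=O_\P\big(\sqrt{m/n}\big).
\end{equation}
Conditioning on the large entries is standard for heavy-tailed matrices. Columns dominated by single entries in a common row are also used in \cite{Men} and \cite[Section 3.3]{LLLXZ}.

\begin{lemma}\label{lem:spikes}
Let $M\ge\sqrt m$, $\nu=NM^{-\alpha}$ and $1\le q\ll m$. In a fixed block of $\lfloor N/4\rfloor$ columns, the following hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item If $\nu m\gg q$, there are $q$ $M$-spikes in distinct rows.
\item If $\nu^2m\gg q$, there are $q$ disjoint pairs of $M$-spikes, each pair sharing a row.
\item If $\nu\gg n_0\ge1$, every row carries at least $n_0$ $M$-spikes.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m\,\P\{|\xi|>\sqrt m\}\to0$, the number of $M$-spikes in the block is binomial with mean $\asymp\nu m$. Given this number, their rows are independent and uniform. For (i), keep $n=\lceil qL\rceil=o(m)$ of them. The expected number of repeated rows is at most $n^2/m=o(n)$. For (ii), keep $n=\lceil L\sqrt{qm}\rceil=o(m)$ of them. The number of rows hit at least twice has mean $(1+o(1))L^2q/2$. It is a sum of negatively correlated indicators, so Chebyshev's inequality applies. Part (iii) follows from the binomial lower tail bound and a union bound over the rows.
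\end{proof}

\subsection{The supercritical regime}\label{sec:super}

Suppose that $A$ has $\ER(s)$. For every $S$ with $|S|\le s$ and all signs $(\sigma_j)_{j\in S}$, linear programming duality provides a vector $y\in\R^m$ such that
\begin{equation}\label{eq:dual}
 \ip y{X_j}=\sigma_j\|X_j\|\quad(j\in S),\qquad |\ip y{X_k}|\le\|X_k\|\quad(1\le k\le N).
\end{equation}
We construct a signed support for which no such vector exists.

\begin{proof}[Proof of Theorem \ref{thm:super}]
Take four disjoint blocks of $\lfloor N/4\rfloor$ columns and a slack parameter $H$. Put $q=\max\{1,\lfloor s/3\rfloor\}\asymp s$. All estimates below are uniform over the solutions $y$ of \eqref{eq:dual}.

\smallskip\noindent\emph{A lower bound from collisions.}
Let
\[
 M_2:=H^{-1}N^{1/\alpha}R^{1/(2\alpha)}=H^{-1}\sqrt m\,QR^{1/2+1/(2\alpha)}.
\]
The hypothesis implies $Q\gg R^{-\kappa/\alpha}$, so $M_2\gg\sqrt m$. By Lemma \ref{lem:spikes}(ii), the first block contains $q$ disjoint pairs $(j,j')$ of $M_2$-spikes with $i(j)=i(j')$. Include them in $S$, with $\sigma_j=1$ and $\sigma_{j'}=-1$. Summing over these pairs, define
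\[
 w:=\sum\Big(\frac{X_j}{a_j}-\frac{X_{j'}}{a_{j'}}\Big)=\sum\Big(\frac{G_j}{a_j}-\frac{G_{j'}}{a_{j'}}\Big).
\]
Then $\|w\|=O_\P(\sqrt{qm}/M_2)$ by \eqref{eq:G}, while $\ip yw\ge2q$ by \eqref{eq:dual}. Therefore
\begin{equation}\label{eq:ylow}
 \|y\|^{-1}=O_\P\big(\sqrt R/M_2\big)=o_\P(1).
\end{equation}

\smallskip\noindent\emph{The case $s=2$ or $\alpha\le3$.}
Here $Q\gg R^{-1/(2\alpha)}$. Since $N\gg m^{\alpha/2}$, we may take $n=\lceil mL\rceil$ columns from the fourth block. For these we use the unconditional law, under which $\E\ip y{X_k}_+\ge c\|y\|$. By \eqref{eq:contraction} and \eqref{eq:dual},
\[
 (c-o_\P(1))\|y\|\le\frac1n\sum_k\ip y{X_k}_+\le\frac1n\sum_k\|X_k\|=O_\P(\sqrt m).
\]
With high probability this contradicts \eqref{eq:ylow}, because $M_2/\sqrt{mR}=H^{-1}QR^{1/(2\alpha)}\to\infty$.

\smallskip\noindent\emph{The case $s\ge3$ and $\alpha>3$.}
Put
\[
 M_1:=H^{-1}N^{1/\alpha}R^{1/\alpha},\qquad
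 M_0:=H^{-2}N^{1/\alpha}\min\{R^{-1/\alpha},R^{1/\alpha-1/2}\}.
\]
Since $N^{1/\alpha}=Q\sqrt{mR}$ and $\kappa\le\min\{\alpha/2-1,1\}$, we have
\begin{equation}\label{eq:M0}
 \sqrt m\ll M_0\le\frac{M_1}{H\sqrt R}.
\end{equation}
By Lemma \ref{lem:spikes}(i), the second block contains a set $J$ of $q$ $M_1$-spikes in distinct rows. Add them to $S$ with sign $1$, so that $|S|=3q\le s$. We have $NM_0^{-\alpha}\ge H^{2\alpha}R$. By Lemma \ref{lem:spikes}(iii), we can therefore choose $\lceil RL\rceil$ $M_0$-spikes from the third block in each row $i(j)$, $j\in J$. Let $P$ be the set of these columns, so that $|P|\asymp mL$.

For $j\in J$ and $i=i(j)$, \eqref{eq:dual} reads $a_jy_i+\ip y{G_j}=\|X_j\|$, and $a_j\le\|X_j\|\le a_j+\|G_j\|$. Hence
\begin{equation}\label{eq:yi}
 1-y_i\le\frac{\ip y{G_j}_+}{M_1},\qquad |y_i|\le1+\frac{(1+\|y\|)\|G_j\|}{M_1}.
\end{equation}
If $k\in P$ lies in the same row, then \eqref{eq:dual} gives
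\[
 \ip y{G_k}\le\|X_k\|-a_ky_i\le a_k(1-y_i)+\frac{\|G_k\|^2}{2a_k}.
\]
Together with \eqref{eq:yi}, this yields
\begin{equation}\label{eq:pool}
 \ip y{G_k}_+\le\frac{C_0M_0}{M_1}\ip y{G_j}_++\frac{\|G_k\|^2}{2M_0}.
\end{equation}

We average \eqref{eq:pool} over $k\in P$. By \eqref{eq:ylow}, \eqref{eq:M0} and \eqref{eq:yi}, the average of $|y_{i(k)}|$ is $o_\P(1)\|y\|$. Thus \eqref{eq:G} and \eqref{eq:Gsum} show that the left-hand side has average at least $(c-o_\P(1))\|y\|$. The same two estimates, applied to $J$, give $q^{-1}\sum_{j\in J}\ip y{G_j}_+=O_\P(\sqrt R)\|y\|$. Using \eqref{eq:M0} once more, we conclude that
\[
 (c-o_\P(1))\|y\|\le O_\P(H^{-1})\|y\|+O_\P(m/M_0).
\]
Hence $\|y\|=O_\P(m/M_0)$. With high probability this contradicts \eqref{eq:ylow}, because
\[
 \frac{M_0M_2}{m\sqrt R}=H^{-3}Q^2R^{\min\{\alpha-1,\,3\}/(2\alpha)}=H^{-3}\big(QR^{\kappa/\alpha}\big)^2\to\infty .\qedhere
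\]
\end{proof}

\section{Restricted isometries and restricted eigenvalues}\label{sec:RIP}

\subsection{Entries of intermediate size}

Suppose that $N\ll N_{\RIP}$, and let $H$ be a slack parameter. Put $t_0=\sqrt R/H\gg1$ and $t_1=\sqrt m/H$. Write
\[
 X=\Xlo+\Xmid+\Xhi,
\]
where the three matrices keep the entries with absolute value in $[0,t_0]$, $(t_0,t_1]$ and $(t_1,\infty)$, respectively. The condition $N\ll s(m/s)^{\alpha/2}$ enters through the next lemma. Its proof is a discrepancy argument in the manner of \cite{FKS,BL}.

\begin{lemma}\label{lem:mid}
We have $\max_{|S|\le s}\|\Xmid_S\|=o_\P(\sqrt m)$.
\end{lemma}

\begin{proof}
Split $\Xmid$ into $O(L)$ matrices $Y$, each having its nonzero entries of absolute value in a range $(t,2t]$ with $t_0\le t\le t_1$. An entry of $Y$ is nonzero with probability at most $p=Ct^{-\alpha}$. For a set $I$ of rows and a set $J$ of columns, let $n(I,J)$ be the number of nonzero entries in $I\times J$. By \eqref{eq:chernoff} and union bounds, the following hold with high probability for all these matrices. Every column has $\prec1+mp$ nonzero entries, every row has $\prec1+Np$, and
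\[
 n(I,J)\prec p|I||J|+|I|+|J|\qquad\text{for all }I,J .
\]
Condition on the absolute values. Hoeffding's inequality and a union bound give, with high probability,
\[
 \ip x{Yz}^2\prec t^2\,n(I,J)\,(|I|+|J|)
\]
for all vectors $x,z$ with coordinates in $\{0,\pm1\}$ and supports $I,J$.

We bound the ratio $\ip x{Yz}^2/(|I||J|)$ for $|J|\le s$, assuming that it is nonzero. Deleting the zero rows and columns of the $I\times J$ submatrix can only increase it. After this deletion,
\[
 |I|\prec(1+mp)|J|,\qquad |J|\prec\min(s,1+Np)\,|I| .
\]
It follows that
\[
 \frac{\ip x{Yz}^2}{|I||J|}
 \prec t^2\Big(pm+\frac{|I|}{|J|}+\frac{|J|}{|I|}\Big)
 \prec mt^{2-\alpha}+t^2+t^2\min(s,Nt^{-\alpha})
 \le mt_0^{2-\alpha}+t_1^2+s(N/s)^{2/\alpha}\ll m .
\]
By summation by parts, a unit vector in $\R^d$ is a linear combination of normalized $\{0,\pm1\}$-vectors supported in its support, with coefficients of total absolute value $O(\sqrt{\log(2d)})$. Hence $\max_{|S|\le s}\|Y_S\|\ll\sqrt m$, uniformly over the $O(L)$ ranges. Summing over the ranges proves the lemma.
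\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:rip}]
Suppose that $N\ll N_{\RIP}$. The expected number of pairs of nonzero entries of $\Xhi$ in a common row is at most $CmN^2t_1^{-2\alpha}=o(1)$. Thus, with high probability, the columns of $\Xhi$ are orthogonal and $\|\Xhi D^{-1}\|\le1$. As in Lemma \ref{lem:large}(i), each of these columns has at most $C$ nonzero entries, and $\|D^{-1}\|\le2/\sqrt m$.

For a unit vector $u$, the variable $g=(\Xlo u)_1$ is sub-Gaussian with variance proxy $t_0^2$. Its variance is $1-o(1)$, is at most $1$, and does not depend on $u$. Splitting at $g^2=Ct_0^2L$ and using $t_0^2\le m$, we obtain $\E g^{2j}\le j!\,(Ct_0^2L)^{j-1}$ for $j\ge2$. Bernstein's inequality gives
\[
 \P\big\{\big|\|\Xlo u\|^2-m\,\E g^2\big|>m/L\big\}\le2\exp(-csH^2/L^3).
\]
A union bound over supports and $1/4$-nets involves $\exp(O(sL))$ vectors. It proves the first of the estimates
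\[
 \max_{|S|\le s}\big\|(\Xlo_S)^\top\Xlo_S-m\,\mathrm{Id}\big\|=o_\P(m),\qquad
 \max_{|I|\le Cs,\ |S|\le s}\|\Xlo_{I\times S}\|=O_\P(t_0\sqrt{sL})=o_\P(\sqrt m).
\]
The second follows from Hoeffding's inequality for bilinear forms and the same type of net. Since $\Xhi_S$ is supported on at most $Cs$ rows, the second estimate controls the cross terms between $\Xlo_S$ and $\Xhi_S$. Together with Lemma \ref{lem:mid}, this gives
\[
 A_S^\top A_S=D_S^{-1}\big(m\,\mathrm{Id}+(\Xhi_S)^\top\Xhi_S\big)D_S^{-1}+o_\P(1)
\]
in operator norm, uniformly in $S$, where $D_S=\operatorname{diag}(\|X_k\|)_{k\in S}$. The main term is diagonal, and $A_S^\top A_S$ has unit diagonal. Hence $\delta_s(A)=o_\P(1)$.

For the converse, we may pass to subsequences and treat the two terms of $N_{\RIP}$ separately. If $N\gg m^{(\alpha-1)/2}$, Lemma \ref{lem:spikes}(ii) gives two $H\sqrt m$-spikes $j,j'$ in a common row $i$. Both normalized columns equal $e_i+o_\P(1)$, so
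\begin{equation}\label{eq:parallel}
 \|A(e_j-e_{j'})\|=o_\P(1)
\end{equation}
and $\delta_2(A)\ge1-o_\P(1)$. If $N\gg sR^{\alpha/2}$, then with high probability the first row has $s$ entries larger than $t=H\sqrt R$. Let $S$ be the set of their columns, chosen using only this row. By Jensen's inequality,
\[
 \|A_S\|^2\ge\sum_{k\in S}\frac{t^2}{t^2+\sum_{i\ge2}x_{ik}^2}\ge\frac{st^2}{t^2+O_\P(m)}=\frac1{s^{-1}+o_\P(1)}\ge2-o_\P(1).
\]
Again $\delta_s(A)\ge1-o_\P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:re}]
We again pass to subsequences. Suppose that $N\ll N_{\RIP}$, so that $\delta_{9s}(A)=o_\P(1)$. Let $\|v\|=1$ and $\|v\|_1\le\sqrt s$. Split $v$ into blocks $v^0,v^1,\dots$ of $9s$ coordinates, in decreasing order of absolute value. Then $\sum_{l\ge1}\|v^l\|\le\|v\|_1/\sqrt{9s}\le1/3$ and $\|v^0\|\ge2/3$. Hence $\|Av\|\ge1/3-o_\P(1)$.

Suppose next that $N\ll m^{\alpha/2-1}$. With high probability no entry exceeds $\sqrt m/H$ in absolute value, and Bernstein's inequality gives $\|X_k\|=(1+o(1))\sqrt m$ for all $k$. Apply Lemma \ref{lem:lower} with $I=\varnothing$ and $u=D^{-1}v$. Since $\|Xu\|_1\le\sqrt m\|Av\|$, we get
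\[
 c-o(1)\le\|Av\|+CL^3\sqrt{s/m}=\|Av\|+o(1).
\]
This proves the first assertion.

For the converse, \eqref{eq:parallel} covers the case $N\gg m^{(\alpha-1)/2}$. In the remaining case, $N\gg m^{\alpha/2-1}$ and $N\gg sR^{\alpha/2}$. By Lemma \ref{lem:spikes}(i), one block of columns contains an $H\sqrt m$-spike $j$, and $Ae_j=e_i+o_\P(1)$ for $i=i(j)$. With high probability, a disjoint block contains a set $K$ of $s-1$ columns with $x_{ik}>t=H\sqrt R$. We choose $K$ using only row $i$ of that block. Let $u_k=1/((s-1)x_{ik})$ for $k\in K$, and $u_k=0$ otherwise. Then
\[
 \|Xu-e_i\|^2=O_\P\Big(\frac m{(s-1)t^2}\Big)=o_\P(1).
\]
The vector $v=Du-e_j$ is $s$-sparse and satisfies $\|v\|\ge1$ and $\|Av\|=o_\P(1)$. Hence $\rho_s(A)=o_\P(1)$.
\end{proof}

\end{document}
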